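\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{On the Dirichlet Problem for the Plane Steady\\ Navier--Stokes Equations in the Class $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the limiting case $q=2$ of the $L^q$ theory of very weak solutions to the steady Navier--Stokes equations in a smooth bounded plane domain. Regularity up to the boundary continues to hold. Existence and uniqueness both fail, with zero force and arbitrarily small boundary data. Small solutions are unique if the Stokes flow with the same data lies in the Lorentz space $L^{2,1}$, and the index $1$ is optimal.
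\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary and outer normal $n$. We study the boundary-value problem
\begin{equation}\label{NS}
-\Delta u+\Div(u\otimes u)+\nabla\Pi=\Div F,\quad \Div u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $F\in L^r(\Omega)$ for some $r>1$, and $g\in H^{-1/2}(\partial\Omega)$ satisfies $\langle g,n\rangle=0$.\footnote{We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|_{2,s}$ for that of the Lorentz space $L^{2,s}(\Omega)$, and $q'=q/(q-1)$. Integrals of fields are over $\Omega$ unless otherwise indicated.}

A \emph{very weak solution} is a field $u\in L^2(\Omega)$ such that
\begin{equation}\label{VW}
\int u\cdot(-\Delta\varphi+\nabla P)=\int(u\otimes u-F):\nabla\varphi-\langle g,\partial_n\varphi-Pn\rangle
\end{equation}
for all $\varphi,P\in C^\infty(\overline\Omega)$ with $\Div\varphi=0$ and $\varphi|_{\partial\Omega}=0$. If $u\otimes u$ is omitted, \eqref{VW} has exactly one solution $U\in L^2(\Omega)$, which we call the \emph{Stokes flow} of the data. The space $L^2$ is the largest Lebesgue space in which \eqref{VW} makes sense. In the plane it is also the scale-invariant one.

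Solutions of this kind were studied by Maru\v si\'c-Paloka \cite{MP}, by Galdi, Simader and Sohr \cite{GSS}, and by Kim \cite{Kim}. In dimension $d\ge3$, small data with $g\in W^{-1/q,q}(\partial\Omega)$ generate a unique small solution in $L^q$, and solutions become regular when the data do. This holds for all $q\ge d$, the scale-invariant exponent included; see \cite{FS}. The plane theory of Farwig, Galdi and Sohr \cite{FGS} requires instead $q>2$. At $q=2$ the tensor $u\otimes u$ is merely integrable, and the linear estimates behind these results break down.

The exponent $q=2$ has lately been investigated in the absence of a boundary. On the torus, with zero force, Lemari\'e-Rieusset \cite{LR} showed that solutions in $L^{2,1}$ are constant and constructed nontrivial generalized solutions in $H^{-1}$. Ashkarian \emph{et al.} \cite{ABGN} obtained such solutions in every $L^q$, $q<2$, and singled out $L^2$ as the remaining case. Very recently, mean-zero solutions in $L^2(\mathbb T^2)$ were shown to vanish \cite[Theorem 1.3]{T}. In the whole plane, Fujii proved that small forces in critical Besov spaces may admit no \emph{small} solution \cite{F1}. He also proved that small forces in $\dot B^{-2}_{2,s}$ may admit two small solutions in $\dot B^0_{2,s}$ if $s>1$, though not if $s=1$ \cite{F2}. Both counterexamples depend on the choice of the force. To our knowledge, regularity, uniqueness and existence for the Dirichlet problem at $q=2$ have all remained open.

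This paper answers the three questions, in every domain $\Omega$ as above.

\begin{theorem}\label{t1}
Let $2<q<\infty$ and suppose that $U\in L^q(\Omega)$, as is the case if $F\in L^{2q/(q+2)}(\Omega)$ and $g\in W^{-1/q,q}(\partial\Omega)$. Then every very weak solution belongs to $L^q(\Omega)$.
\end{theorem}

\begin{theorem}\label{t2}
{\rm(a)} There is $\eps_*=\eps_*(\Omega)>0$ such that, whenever $U\in L^{2,1}(\Omega)$, at most one very weak solution satisfies $\|u\|_2\le\eps_*$.

{\rm(b)} For all $s\in(1,2]$ and $\nu>0$ there are data with $F=0$ and $\|g\|_{H^{-1/2}}+\|U\|_{2,s}<\nu$ that admit a continuum of very weak solutions with $\|u\|_2<\nu$.
\end{theorem}

\begin{theorem}\label{t3}
For every $\nu>0$ there are data with $F=0$ and $\|g\|_{H^{-1/2}}+\|U\|_{2,1}<\nu$ that admit no very weak solution, of any size.
\end{theorem}

For data of the classical kind, Theorem \ref{t1} has the following consequences.

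\begin{corollary}[Leray Class and Energy Equality]\label{c1}
If $F\in L^2(\Omega)$ and $g\in H^{1/2}(\partial\Omega)$, every very weak solution belongs to $H^1(\Omega)$ and has trace $g$. If $g=0$, it satisfies $\|\nabla u\|_2^2=-\int F:\nabla u$.
\end{corollary}

\begin{corollary}[Unconditional Uniqueness]\label{c2}
If $\|F\|_2+\|g\|_{H^{1/2}}$ is small enough, there is exactly one very weak solution. In particular, zero data give $u=0$.
\end{corollary}

We argue by duality, in the spirit of Lions and Masmoudi \cite{LM}. As in Galdi \cite{G}, we freeze one factor of the nonlinearity and solve the adjoint problem in two function spaces at once. Here the adjoint solution must have a bounded strain, which Stokes estimates miss by a logarithm. Section 2 removes this logarithm through a cancellation, valid both in the interior and at a no-slip wall (Lemma \ref{l2}). In view of \cite{T}, we claim novelty only in the presence of the wall. The theorems are proved in Section 3. The recursion between scales that drives Theorem \ref{t2}(b) is of the same type as the one in \cite{F2}.

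\section{Preparatory Results}
We put $a\odot b=\frac12(a\otimes b+b\otimes a)$, $(\nabla\varphi)_{jl}=\partial_l\varphi_j$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The symmetric part of $\nabla\varphi$ is $D\varphi$. With $\mathbb S$ the space of symmetric traceless matrices, we set
\[
Y=H^1(\Omega;\mathbb S)\cap L^\infty(\Omega;\mathbb S),\qquad \|A\|_Y=\|A\|_{H^1}+\|A\|_\infty .
\]
Unless otherwise stated, the constants in $\ls$ and $O(\cdot)$ depend only on $\Omega$ and on the exponents.

For $h\in L^p(\Omega)$, $1<p<\infty$, let $(\varphi_h,P_h)$ solve
\[
-\Delta\varphi+\nabla P=h,\quad\Div\varphi=0,\quad\varphi|_{\partial\Omega}=0,\quad\textstyle\int P=0 .
\]
This pair is smooth on $\overline\Omega$ if $h$ is, and \cite[Section IV.6]{GB}
\begin{equation}\label{St}
\|\varphi_h\|_{W^{2,p}}+\|P_h\|_{W^{1,p}}\ls\|h\|_p,\qquad\|\nabla\varphi_h\|_p\ls\|h\|_{W^{-1,p}} .
\end{equation}
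In particular,
\begin{equation}\label{So}
\|\nabla\varphi_h\|_p+\|P_h\|_p\ls\|h\|_{q'},\qquad \frac1p=\frac12-\frac1q,\quad 2<q<\infty .
\end{equation}
The Stokes flow is given by $\int U\cdot h=-\int F:\nabla\varphi_h-\langle g,\partial_n\varphi_h-P_hn\rangle$. Its existence and uniqueness, and the sufficient condition for $U\in L^q$ in Theorem \ref{t1}, follow from \eqref{St}, \eqref{So} and the trace theorem. By density, \eqref{VW} is equivalent to
\begin{equation}\label{I}
\int(u-U)\cdot h=\int u\otimes u:D\varphi_h\qquad\text{for all }h\in L^p(\Omega),\ p>2 .
\end{equation}

We attach coordinates $z$ to every centre $x\in\overline\Omega$. We denote by $(\rho,\theta)$ the polar coordinates of $z$ and by $e_\rho,e_\theta$ the polar unit vectors. Fix a small $r_0=r_0(\Omega)>0$.
\begin{itemize}
\item If $x\in\Omega$, let $z=y-x$, $\theta\in(0,2\pi)$ and $r(x)=\min\{r_0,\operatorname{dist}(x,\partial\Omega)\}$. Let $f(\theta)$ be either $\cos2\theta$ or $\sin2\theta$.
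\item If $x\in\partial\Omega$, take Cartesian coordinates $y$ with origin $x$ in which $\Omega$ is locally $\{y_2>\gamma(y_1)\}$, with $\gamma(0)=\gamma'(0)=0$. Let $z=(y_1,y_2-\gamma(y_1))$, $\theta\in(0,\pi)$, $r(x)=r_0$ and $f(\theta)=\sin2\theta$.
\end{itemize}
Components of vectors are not transformed in passing from $y$ to $z$. We have $dz=dy$, and $\nabla_z-\nabla_y$ has coefficients $O(\rho)$. Define
\[
k=\frac{f(\theta)}\rho\,e_\rho,\qquad k_{a,b}=k\,\one_{\{a<\rho<b\}},\qquad N(h)=\sup\Big|\int h\cdot k_{a,b}\Big| .
\]
The supremum is over all centres, all choices of $f$, and all $0<a<b\le r(x)$. Note that $\|k_{a,b}\|_2\ls1$ if $b\le4a$. Also $\|k_{a,b}\|_{2,\infty}\ls1$, so that $N(h)\ls\|h\|_{2,1}$.

\begin{lemma}\label{l1}
Let $h\in L^p(\Omega)$ for some $p>2$. Then
\begin{equation}\label{sup}
\|D\varphi_h\|_Y\ls\|h\|_2+N(h).
\end{equation}
Moreover, at each $x\in\partial\Omega$ one has $\nabla\varphi_h(x)=\lambda\,e_1\otimes e_2$, with
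\begin{equation}\label{shear}
\lambda=\frac1\pi\int h\cdot k_{0,r_0}+O(\|h\|_{4/3}).
\end{equation}
\end{lemma}

\begin{proof}
Fix a centre and drop the subscript $h$. In the variables $z$,
\[
-\Delta\varphi+\nabla P=h+E,\qquad\Div\varphi=E',
\]
where $|E|\ls\rho(|\nabla^2\varphi|+|\nabla P|)+|\nabla\varphi|$ and $|E'|\ls\rho|\nabla\varphi|$. Let $Q=2f/\rho^2$. Since $f''=-4f$, we have $-\Delta k+\nabla Q=0$. Hence, for $\chi=\chi(\rho)\in C_0^\infty(0,r(x))$ with $0\le\chi\le1$,
\[
-\Delta(\chi k)+\nabla(\chi Q)=\big(3\chi'\rho^{-2}-\chi''\rho^{-1}\big)f\,e_\rho .
\]
Multiply the equation by $\chi k$ and integrate by parts. There are no boundary terms, because for a boundary centre both $\varphi$ and $k$ vanish on $\{z_2=0\}$. The terms containing $E$ and $E'$ are $O(\|h\|_{4/3})$, by \eqref{St}, \eqref{So} and $\rho^{-1}\in L^{4/3}$. The pressure term equals $-\int\chi'\big(\int Pf\,d\theta\big)d\rho$, and $f$ has zero mean. Therefore
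\begin{equation}\label{Gr}
\int h\cdot\chi k=\int(3\chi'-\rho\chi'')\,c(\rho)\,d\rho+O\Big(\int|\chi'||\nabla P|\,dz+\|h\|_{4/3}\Big),
\end{equation}
where $c(\rho)=\rho^{-1}\int\varphi\cdot e_\rho\,f\,d\theta$.

For $4a\le b$, let $\chi=\chi_{a,b}\in C_0^\infty(a,b)$ equal $1$ on $[2a,b/2]$, with $|\chi^{(j)}|\ls\rho^{-j}$ for $j\le3$. The integral of $3\chi'-\rho\chi''$ is $4$ over $[a,2a]$ and $-4$ over $[b/2,b]$.

Let $L(s)$ be the mean of $\nabla_y\varphi$ over $\{\rho<s\}$. It is a traceless matrix. By the Poincar\'e and Sobolev inequalities there is a vector $\varphi_0$ with
\[
\sup_{\rho<s}|\varphi-\varphi_0-L(s)z|\ls s\|h\|_2 .
\]
For an interior centre, $\int fe_\rho\,d\theta=0$, so $\varphi_0$ does not contribute to $c$. For a boundary centre, $\varphi=0$ on $\{z_2=0\}$, so that
\begin{equation}\label{Lb}
|\varphi_0|\ls s\|h\|_2,\qquad L(s)=L_{12}(s)\,e_1\otimes e_2+O(\|h\|_2).
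\end{equation}
In both cases $c(\rho)=\kappa(L(s))+O(\|h\|_2)$ for $s/2\le\rho\le s$, where
\[
\kappa(L)=\int(Le_\rho\cdot e_\rho)f\,d\theta .
\]
We also use the embedding $H^1\subset BMO$. It shows that the means of $\nabla\varphi$ over two sets of area $\gtrsim s^2$, contained in one disc of radius $\ls s$, differ by $O(\|h\|_2)$. Thus \eqref{Gr} gives
\begin{equation}\label{kap}
\int h\cdot k_{a,b}=4\kappa(L(a))-4\kappa(L(b))+O(\|h\|_2).
\end{equation}
This holds for $b<4a$ as well, both sides being $O(\|h\|_2)$.

For a boundary centre, $\kappa(e_1\otimes e_2)=\pi/4$. So \eqref{Lb} and \eqref{kap} with $b=r_0$ give $|L(s)|\ls\|h\|_2+N(h)$ for all $s\le r_0$. For an interior centre the same bound holds for $L(r(x))$. This is clear if $r(x)=r_0$. Otherwise it follows by comparison with the mean, at the same scale, around the nearest boundary point. Now let $a\to0$ in \eqref{kap} with $b=r(x)$. The two values of $\kappa(\nabla\varphi(x))$ are $\pi(D\varphi)_{11}(x)$ and $\pi(D\varphi)_{12}(x)$. This bounds $\|D\varphi\|_\infty$, and \eqref{sup} follows with \eqref{St}.

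For \eqref{shear}, let $a\to0$ in \eqref{Gr} with $b=r_0$. Since $\varphi\in C^1(\overline\Omega)$, we have $c(\rho)\to\pi\lambda/4$. The pressure term on $[a,2a]$ tends to zero. All terms on $[r_0/2,r_0]$ are $O(\|h\|_{4/3})$.
\end{proof}

For a general $h\in L^2$ the quantity $N(h)$ is infinite. The next lemma shows that it is finite for $h=Au$ when $u$ is a solution.

\begin{lemma}\label{l2}
Let $u$ be a very weak solution and let $U\in L^{2,1}(\Omega)$. There is a bounded nondecreasing function $\omega$ with $\omega(0^+)=0$ such that, for all $A\in Y$ and all kernels $k_{a,b}$ in the definition of $N$,
\[
\Big|\int Au\cdot k_{a,b}\Big|\le\omega(b)\,\|A\|_Y .
\]
\end{lemma}

\begin{proof}
We take for $\omega(b)$ a large multiple of
\[
\sup_B\big(\|u\one_B\|_2+\|u\one_B\|_2^2+\|U\one_B\|_{2,1}\big),
\]
where $B$ runs over all discs of radius $2b$. Let $\|A\|_Y=1$. By the Schwarz inequality we may assume $4a\le b$.

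\emph{Reduction to a radial matrix.} Fix $\eta\in C_0^\infty(\{\frac12<|\xi|<1,\ \xi_2>0\})$ with $\int\eta=1$. Regarding $A$ as a function of $z$, put
\[
\bar A(\rho)=\int A(\rho\xi)\eta(\xi)\,d\xi,\qquad M=\chi_{a,b}\bar A .
\]
For $j\ge1$, $\rho^j\bar A^{(j)}$ is an average of the same form with a weight of integral zero. It is therefore bounded by a constant and, by the Poincar\'e inequality, by a multiple of $\|\nabla A\|_{L^2(\rho/2<|z|<\rho)}$. Consequently
\begin{equation}\label{M}
|M|\ls1,\qquad\int|\rho^jM^{(j)}|^2\,\frac{d\rho}\rho\ls1\quad(j=1,2,3).
\end{equation}
The Poincar\'e inequality on dyadic rings also gives $\|Ak_{a,b}-Mk\|_2\ls1$. As $A$ is symmetric, it suffices to estimate $\int u\cdot Mk$.

\emph{The cancellation.} Since $M\in\mathbb S$, both $Me_\rho\cdot e_\rho$ and $Me_\rho\cdot e_\theta$ are combinations of $\cos2\theta$ and $\sin2\theta$. After multiplication by $f$, only the angular frequencies $0$ and $4$ remain. Thus $Mk$ is a sum of at most six fields of the form
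\[
H=\frac{m(\rho)}\rho\,t(\theta)\,e_\rho\quad\text{or}\quad H=\frac{m(\rho)}\rho\,t(\theta)\,e_\theta,\qquad t\in\{1,\cos4\theta,\sin4\theta\},
\]
where $m\in C_0^\infty(a,b)$ obeys \eqref{M}. For each $H$ we exhibit a pair $(\varphi,P)$, admissible in \eqref{VW} and supported in $\{\rho<b\}$, such that
\begin{equation}\label{test}
-\Delta\varphi+\nabla P=H+E,\qquad\|E\|_2+\|D\varphi\|_\infty\ls1 .
\end{equation}
We first compute in the variables $z$.
\begin{enumerate}
\item[(i)] $H=m\,t\,e_\rho/\rho$ with $t=\sin4\theta$ or $t=\cos4\theta$. Take $P=0$ and $\varphi=\nabla^\perp\psi$, where $\psi=m\rho^2Z(\theta)$ and, respectively,
\[
Z=\frac{\cos4\theta-1}{48}\qquad\text{or}\qquad Z=\frac{2\sin2\theta-\sin4\theta}{48}.
\]
We have $-\Delta\nabla^\perp(\rho^2Z)=(Z'''+4Z')e_\rho/\rho$ and $Z'''+4Z'=t$. Moreover $Z=Z'=0$ at $\theta=0$ and $\theta=\pi$, which is the no-slip condition.
\item[(ii)] $H=m\,e_\rho/\rho$. Take $\varphi=0$ and $P=-\int_\rho^\infty m(s)\,ds/s$.
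\item[(iii)] $H=m\,t\,e_\theta/\rho$, where $t\ne1$ or the centre is on $\partial\Omega$. Take $\varphi=0$ and $P=m(\rho)\int_0^\theta t$, which is single-valued.
\item[(iv)] $H=m\,e_\theta/\rho$ and the centre is interior. Take $P=0$ and $\varphi=\rho\,\Theta(\rho)e_\theta$, with $\Theta=\frac12\int_\rho^\infty m(s)\,ds/s$. This field is a rigid rotation near the centre. It satisfies $-\Delta\varphi=H+\frac12m'e_\theta$ and $|D\varphi|\ls|\rho\,\Theta'|\ls1$.
\end{enumerate}
In every case $|E|\ls\rho^{-1}\sum_{j=1}^3|\rho^jm^{(j)}|$, and \eqref{test} follows from \eqref{M} and the pointwise bounds $|\rho^jm^{(j)}|\ls1$. For a boundary centre we return to the variables $y$, taking $\varphi=\nabla_y^\perp\psi$ in (i). Since $|\nabla^j\psi|\ls\rho^{2-j}$ for $j\le3$ and $|\nabla P|\ls\rho^{-1}$, this changes $E$ and $D\varphi$ by bounded terms only.

Finally, \eqref{I} with $h=H+E$ gives
\[
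\int u\cdot H=-\int u\cdot E+\int U\cdot(H+E)+\int u\otimes u:D\varphi .
\]
All integrands are supported in a disc of radius $2b$, and $\|H+E\|_{2,\infty}\ls1$. The lemma follows.
\end{proof}

In the next two lemmas we assume $U\in L^{2,1}(\Omega)$, and $v$ denotes a very weak solution or the sum of two. Let $J_\eps$ be convolution with an even mollifier at scale $\eps$, functions being extended by zero outside $\Omega$. Put
\[
TA=D\varphi_{Av},\qquad T_\eps A=D\varphi_{J_\eps(Av)} .
\]

\begin{lemma}\label{l3}
Let $2<p<\infty$. Each $T_\eps$ is bounded from $L^p(\Omega;\mathbb S)$ to $Y$. As $\eps\to0$, $T_\eps\to T$ in operator norm, both on $L^p(\Omega;\mathbb S)$ and on $Y$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{St}, since $J_\eps$ maps $L^1$ to $L^\infty$. Put $v_\eps=v\one_{\{|v|>\eps^{-1/4}\}}$, so that $\|v_\eps\|_2\to0$. Apply \eqref{So} to the contribution of $v_\eps$. To that of $v-v_\eps$ apply \eqref{St} and $\|J_\eps h-h\|_{W^{-1,p}}\ls\eps\|h\|_p$. This yields
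\[
\|(T_\eps-T)A\|_p\ls\big(\|v_\eps\|_2+\eps^{3/4}\big)\|A\|_p .
\]

Next let $h=Av$ with $\|A\|_Y\le1$. By Rellich's theorem and dominated convergence, these fields form a precompact subset of $L^2$. Hence $\|J_\eps h-h\|_2\to0$ uniformly in $A$. We claim that the same is true of $N(J_\eps h-h)$.

Split $k_{a,b}=k'+k''$, where $k'$ is the part supported in $\{\rho<\eps\}$. Then
\[
\int(J_\eps h-h)\cdot k_{a,b}=-\int h\cdot k'+\int h\cdot E,\qquad E=J_\eps k'+(J_\eps k''-k'') .
\]
The first integral on the right tends to zero uniformly, by Lemma \ref{l2}. Since $\|k'\|_1\ls\eps$, we have $\|J_\eps k'\|_1\ls\eps$ and $\|J_\eps k'\|_2\ls1$. Cut $k''$ into pieces $k_j$ supported in $\{2^j\eps\le\rho<2^{j+1}\eps\}$, $j\ge0$. Each piece is $O(2^{-j}\eps^{-1})$ and has total variation $O(1)$ in $\R^2$. Therefore $\|J_\eps k_j-k_j\|_1\ls\eps$ and $\|J_\eps k_j-k_j\|_2\ls2^{-j/2}$. Only $O(|\log\eps|)$ pieces are nonzero, so $\|E\|_2\ls1$ and $\|E\|_1\ls\eps^{1/2}$. It follows that
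\[
\Big|\int h\cdot E\Big|\ls\|v_\eps\|_2+\eps^{1/4},
\]
which proves the claim.

By \eqref{sup}, applied to $J_\eps h-J_{\eps'}h$, the operators $T_\eps$ form a Cauchy family in operator norm on $Y$. Their limit is $T$, by \eqref{St} with $p=2$.
\end{proof}

\begin{lemma}\label{l4}
Let $w,w_0\in L^2(\Omega)$ satisfy
\[
\int(w-w_0)\cdot h=\int v\odot w:D\varphi_h\qquad\text{for all }h\in L^\infty(\Omega),
\]
and set $\ell(A)=\int A:v\odot w$. Given $p\in(2,\infty)$ and $\delta\in(0,1)$, there is a constant $C_\delta$, depending also on $p$, $v$ and $w$, with the following property. For each $A\in Y$ there is $B\in Y$ such that
\[
\|B-A\|_Y\le\delta\|A\|_Y,\qquad\|B\|_p\le2\|A\|_p,\qquad\Big|\ell(A)-\int Bv\cdot w_0\Big|\le C_\delta\|A\|_p .
\]
\end{lemma}

\begin{proof}
Fix $\eps$ so that $T-T_\eps$ has norm at most $\delta/2$ on both spaces, and let
\[
B=\sum_{j\ge0}(T-T_\eps)^jA .
\]
The first two inequalities follow, and $A=B-TB+T_\eps B$. Take $h=J_{\eps'}(Bv)$ in the hypothesis and let $\eps'\to0$. Since $T_{\eps'}B\to TB$ in $L^\infty$, we obtain $\ell(B)-\int Bv\cdot w_0=\ell(TB)$. Hence
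\[
\ell(A)-\int Bv\cdot w_0=\ell(T_\eps B).
\]
The right side is at most $C_\delta\|A\|_p$ in modulus, because $T_\eps$ maps $L^p$ boundedly into $L^\infty$.
\end{proof}

The last lemma lets us prescribe boundary data through their Stokes flow.

\begin{lemma}\label{l5}
Let $U$ be a limit in $L^2(\Omega)$ of solutions to the force-free Stokes system that are smooth on $\overline\Omega$. Then $U$ is the Stokes flow of data $(0,g)$ with $\|g\|_{H^{-1/2}}\ls\|U\|_2$.
\end{lemma}

\begin{proof}
By linearity it suffices to prove the estimate for a smooth solution $U$ with trace $g$. Let $\xi\in H^{1/2}(\partial\Omega)$. Choose $P\in H^1(\Omega)$ and $\psi\in H^3(\Omega)$, with norms $\ls\|\xi\|_{H^{1/2}}$, such that on $\partial\Omega$
\[
P=-\xi\cdot n,\qquad\psi=\partial_n\psi=0,\qquad\partial_n^2\psi=\xi\cdot n^\perp .
\]
For $\varphi=\nabla^\perp\psi$ we have $\partial_n\varphi-Pn=\xi$. Thus $\langle g,\xi\rangle=-\int U\cdot(-\Delta\varphi+\nabla P)$, and the estimate follows.
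\end{proof}

\section{Proofs of the Theorems and of the Corollaries}

\begin{proof}[Proof of Theorem \ref{t1}]
We have $U\in L^q\subset L^{2,1}$. Apply Lemma \ref{l4} with $v=w=u$, $w_0=U$ and $1/p=1/2-1/q$. Since $|\int Bu\cdot U|\le\|B\|_p\|u\|_2\|U\|_q$, there is a constant $C$ such that
\[
\Big|\int A:u\otimes u\Big|\le C\|A\|_p\qquad\text{for all }A\in Y .
\]
So the traceless part of $u\otimes u$ belongs to $L^{p'}$. Only this part enters \eqref{I}. By \eqref{So}, the functional $h\mapsto\int(u-U)\cdot h$ is then bounded in the norm of $L^{q'}$. Hence $u\in L^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(a)}]
Given two solutions $u$ and $\tilde u$, put $v=u+\tilde u$ and $w=u-\tilde u$. Then $v\odot w=u\otimes u-\tilde u\otimes\tilde u$, so Lemma \ref{l4} applies with $w_0=0$ and $p=4$. As in the preceding proof, we get $w\in L^4$. Now \eqref{I} and \eqref{So} give
\[
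\|w\|_4\ls\|v\odot w\|_{4/3}\le2\eps_*\|w\|_4 .
\]
Thus $w=0$ if $\eps_*$ is small.
\end{proof}

Both counterexamples concentrate at one boundary point. After a translation, $0\in\partial\Omega$ and $\Omega\subset\R^2_+=\{y_2>0\}$. The scaling of \eqref{NS} preserves the norms $\|\cdot\|_{2,s}$, and Lemma \ref{l5} controls $g$ by $U$, so we may also assume $\Omega\subset\{|y|<1\}$.

From now on $(\rho,\theta)$ are the polar coordinates of $y$, and $k^*=\rho^{-1}\sin2\theta\,e_\rho$. This field differs on $\Omega$ from the kernel $k_{0,r_0}$ centred at $0$ by a bounded function. By \eqref{shear} there is therefore a field $K$ such that
\begin{equation}\label{K}
D\varphi_h(0)=\Big(\int K\cdot h\Big)e_1\odot e_2\quad\text{for }h\in L^4(\Omega),\qquad K-\frac1\pi k^*\in L^4(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(b)}]
For $j\ge0$ let $\Omega_j=\Omega\cap\{2^{-j-1}\le|y|<2^{-j}\}$. For vector fields $w$ and symmetric tensor fields $R\in L^1$, set
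\[
[w]_j=2^{-j/2}\|w\|_{L^4(\Omega_j)},\qquad\{R\}_j=2^{-j}\|R\|_{L^2(\Omega_j)},\qquad m_j(R)=\sum_{l\ge j}\int_{\Omega_l}R_{12}.
\]
Then
\[
\|w\|_{L^2(\Omega_j)}\ls[w]_j,\quad\|R\|_{L^1(\Omega_j)}\ls\{R\}_j,\quad\{v\odot w\}_j\le[v]_j[w]_j,\quad[K]_j\ls1 .
\]
Define $SR\in L^{4/3}$ by $\int SR\cdot h=\int R:D\varphi_h$ for $h\in L^4$. Then \eqref{I} reads $u=U+S(u\otimes u)$. Lemma A.1 in the Appendix states that
\begin{equation}\label{far}
[SR-m_j(R)K]_j\ls\sum_{l\ge0}2^{-|j-l|/2}\{R\}_l .
\end{equation}

\emph{A potential flow.} Let $\tau$ be large and put $t_j=\tau+j$. The constants below do not depend on $\tau$. With $\zeta=y_1+\ii y_2$ and the principal branch of the logarithm, define
\[
V_1-\ii V_2=\frac{8}{\log2}\cdot\frac1{\zeta\,(\tau-\log_2\zeta)} .
\]
We have $|V|\ls\rho^{-1}(\tau-\log_2\rho)^{-1}$, and this majorant decreases in $\rho$. Hence $[V]_j\ls t_j^{-1}$ and $\|V\|_{2,s}^s\ls\sum_jt_j^{-s}$. The last sum tends to $0$ as $\tau\to\infty$.

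The translates $V(\cdot+\delta e_2)$, $0<\delta<1$, are smooth on $\overline\Omega$, solenoidal and irrotational. So they solve the Stokes system, and their convective term is a gradient. They converge to $V$ in $L^2$ as $\delta\to0$. It follows that $S(V\otimes V)=0$ and, by Lemma \ref{l5}, that $V$ is the Stokes flow of data $(0,g)$, which are as small as we wish. A field $u=V+w\in L^2$ is a solution for these data exactly when
\begin{equation}\label{w}
w=SR,\qquad R=2V\odot w+w\otimes w .
\end{equation}

Put $\mu_j=\int_{\Omega_j}2(V\odot K)_{12}$. On $\Omega_j$,
\[
V=\frac8{t_j\log2}\,\frac{e_\rho}\rho+O\Big(\frac1{t_j^2\rho}\Big),
\]
and $\Omega_j$ differs from a half-ring by a set of area $O(2^{-3j})$. Using \eqref{K} and $\int_0^\pi\sin^22\theta\,d\theta=\pi/2$, we find
\[
\mu_j=4t_j^{-1}+O\big(t_j^{-2}+2^{-j/2}t_j^{-1}\big).
\]
The errors are summable. So, for large $\tau$,
\begin{equation}\label{prod}
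0<\prod_{l\le m<j}(1-\mu_m)\ls(t_l/t_j)^4,\qquad0\le l\le j .
\end{equation}

\emph{The fixed point.} We seek $w$ in the form $w=a_jK+\hat w$ on $\Omega_j$, with $a_j\in\R$. We work in the closed unit ball of the Banach space of pairs $(a,\hat w)$ with norm
\[
\sup_jt_j^2|a_j|+\sup_jt_j^{5/2}[\hat w]_j .
\]
In this ball $[w]_j\ls t_j^{-2}$. With $R$ as in \eqref{w}, it follows that
\[
\{R\}_j\ls t_j^{-3},\qquad n_j:=\int_{\Omega_j}R_{12}-\mu_ja_j=\int_{\Omega_j}(2V\odot\hat w+w\otimes w)_{12}=O(t_j^{-7/2}).
\]
Given $\alpha$ with $|\alpha|\le\tau^{-3}$, define a new pair $(a',\hat w')$ by
\[
\hat w'=SR-m_j(R)K\ \text{ on }\Omega_j,\qquad a_0'=\alpha,\qquad a'_{j+1}=(1-\mu_j)a'_j-n_j .
\]
By \eqref{far} and $t_j/t_l\le1+|j-l|$, we have $[\hat w']_j\ls t_j^{-3}\le\tau^{-1/2}t_j^{-5/2}$. By \eqref{prod},
\[
|a_j'|\ls|\alpha|\tau^4t_j^{-4}+t_j^{-4}\sum_{l<j}t_l^{1/2}\ls\tau^{-1/2}t_j^{-2}.
\]
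Both $R$ and $n_j$ are sums of linear and quadratic expressions in $(a,\hat w)$. The same estimates, applied to differences, therefore give a Lipschitz constant $O(\tau^{-1/2})$. For large $\tau$ the map is a contraction of the ball.

At its fixed point, $a_j-a_{j+1}=\int_{\Omega_j}R_{12}$ and $a_j\to0$. Hence $a_j=m_j(R)$, and \eqref{w} holds. Also $\|w\|_2^2\ls\sum_jt_j^{-4}\ls\tau^{-3}$. Finally, $\alpha=\int R_{12}$ is determined by $w$, so different values of $\alpha$ give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{The data.} With $\zeta=y_1+\ii y_2$, let
\[
G=(\zeta+\ii)^{-3},\qquad\Psi=\operatorname{Re}\big[(1+\ii y_2)G\big],\qquad W=\nabla^\perp\Psi .
\]
As $\Psi$ is biharmonic, $W$ is a smooth force-free Stokes solution on $\overline{\R^2_+}$, and $|W|\ls(1+|y|)^{-3}$. Put $X=(1+\ii y_2)G'$. Then $\partial_1\Psi=\operatorname{Re}X$ and $\partial_2\Psi=\operatorname{Re}(\ii G+\ii X)$. By Cauchy's theorem, $X(G+X)$ has zero integral on each horizontal line in $\R^2_+$. Therefore
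\[
\int_\R\partial_1\Psi\,\partial_2\Psi\,dy_1=\frac12\operatorname{Im}\int_\R X\overline G\,dy_1=\frac32(1+y_2)\int_\R\frac{dy_1}{|\zeta+\ii|^8}>0 .
\]
Thus $\sigma:=\int_{\R^2_+}W_1W_2\ne0$.

The fields $W^\eps(y)=\eps^{-1}W(y/\eps)$ satisfy
\[
\|W^\eps\|_{2,1}\ls1,\qquad\|W^\eps\|_p\ls\eps^{2/p-1}\quad(1\le p\le\infty).
\]
Let $b_1\in(0,\frac12)$ be small, $b_{j+1}=b_j^3$ and $\eps_0=1$. Choose $\eps_j>0$ inductively so that
\begin{equation}\label{par}
\eps_j^{1/8}\le b_j^3\,\eps_{j-1},\qquad|\log\eps_j|^{-1/2}\le b_j^3 .
\end{equation}
By Lemma \ref{l5}, $U=\sum_{j\ge1}b_jW^{\eps_j}$ is the Stokes flow of data $(0,g)$ with $\|g\|_{H^{-1/2}}+\|U\|_{2,1}\ls b_1$.

Suppose that $u$ is a very weak solution for these data, and let $\ell(A)=\int A:u\otimes u$. Constants may now depend on $u$, but not on $j$. They depend on $\delta$ only where indicated. Write $b=b_j$, $\eps=\eps_j$ and
\[
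U=U'+bW^\eps+U'',\qquad\|U'\|_\infty\ls\eps_{j-1}^{-1},\quad\|U''\|_2\ls b^3 .
\]

\emph{The momentum flux at small scales.} Put
\[
\|A\|_*=\|A\|_Y+\eps^{-1/8}\|A\|_4,\qquad M_j=\sup_{\|A\|_*\le1}|\ell(A)|<\infty .
\]
Let $\|A\|_*\le1$ and $\delta\in(0,1)$. Take $B$ from Lemma \ref{l4}, with $v=w=u$, $w_0=U$ and $p=4$. Then $\|B\|_\infty\le2$ and $\|B\|_4\le2\eps^{1/8}$. By \eqref{par}, $\|B(U'+U'')\|_2\ls b^3$. Hence
\[
\ell(A)=b\int u\cdot BW^\eps+O_\delta(b^3).
\]
By \eqref{I} with $h=BW^\eps$,
\[
\int u\cdot BW^\eps=b\int B:W^\eps\otimes W^\eps+\ell\big(D\varphi_{BW^\eps}\big)+O(b^3).
\]
Since $\|BW^\eps\|_{2,1}\ls1$ and $\|BW^\eps\|_{4/3}\ls\eps^{1/2}$, estimates \eqref{sup} and \eqref{So} give $\|D\varphi_{BW^\eps}\|_*\ls1$. As $\|B-A\|_\infty\le\delta$, we arrive at
\[
\Big|\ell(A)-b^2\int A:W^\eps\otimes W^\eps\Big|\le C(\delta b^2+bM_j)+C_\delta b^3 .
\]
Taking $\delta=\frac12$ and the supremum over $A$ shows that $M_j\ls b^2$ for large $j$. Consequently, for every $\delta$ and all large $j$,
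\begin{equation}\label{flux}
\Big|b^{-2}\ell(A)-\int A:W^\eps\otimes W^\eps\Big|\le(C\delta+C_\delta b)\|A\|_*\qquad\text{for all }A\in Y .
\end{equation}

\emph{The contradiction.} Choose
\[
h=|\log\eps|^{-1}k^*\,\one_{\{\eps^{1/2}<|y|<\eps^{1/4}\}},\qquad A=D\varphi_h .
\]
Summing over dyadic rings, we find
\[
\|h\|_{2,1}\ls1,\qquad\|h\|_2\ls|\log\eps|^{-1/2},\qquad\|h\|_{4/3}\ls\eps^{1/8},\qquad\|h\|_4\ls\eps^{-1/4}.
\]
So $\|A\|_*\ls1$, by \eqref{sup} and \eqref{So}. By \eqref{I} and \eqref{par},
\[
\ell(A)=\int(u-U)\cdot h=O(b^3).
\]
On the other hand, \eqref{K} gives $A(0)\to\frac18e_1\odot e_2$ as $j\to\infty$. By \eqref{St} and Morrey's inequality, $|A(y)-A(0)|\ls|y|^{1/2}\eps^{-1/4}$. Since $\int|y|^{1/2}|W^\eps|^2\ls\eps^{1/2}$ and the sets $\eps^{-1}\Omega$ exhaust $\R^2_+$, it follows that
\[
\int A:W^\eps\otimes W^\eps\to\frac\sigma8 .
\]
Letting $j\to\infty$ in \eqref{flux}, we obtain $|\sigma|\le C\delta$ for every $\delta\in(0,1)$. This contradicts $\sigma\ne0$.
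\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For such data the Stokes problem has a solution in $H^1$, and it coincides with $U$. So $U\in L^4$, and $u\in L^4$ by Theorem \ref{t1}. Now $u$ is the Stokes flow of the data $(F-u\otimes u,g)\in L^2\times H^{1/2}$. Hence it lies in $H^1$ and has trace $g$. If $g=0$, we may test the equation with $u$, which gives the energy equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The contraction principle in $H^1$ gives a solution $\tilde u$ with $\|\tilde u\|_{H^1}\ls\|F\|_2+\|g\|_{H^{1/2}}$. If $u$ is any very weak solution, then $w=u-\tilde u\in H_0^1$ by Corollary \ref{c1}. Therefore
\[
\|\nabla w\|_2^2=-\int(w\cdot\nabla\tilde u)\cdot w\ls\|\nabla\tilde u\|_2\|\nabla w\|_2^2,
\]
and $w=0$ for small data.
\end{proof}

\begin{remark}
In case (iv) of Lemma \ref{l2} the function $\Theta$ can be of order $\log(b/a)$. The construction thus bounds the strain of the test field but not its vorticity. For this reason we freeze the nonlinearity in the symmetric form $v\odot w$ rather than as $v\cdot\nabla w$.
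\end{remark}

\begin{remark}
The smoothness of $\partial\Omega$ is used in \eqref{St} and in flattening the boundary. Our proofs do not cover domains with corners.
\end{remark}

\section*{Appendix}
We keep the notation of the proof of Theorem \ref{t2}(b).

\begin{lemmaA}
Inequality \eqref{far} holds for every symmetric $R$ with $\sum_l\{R\}_l<\infty$.
\end{lemmaA}

\begin{proof}
Let $h\in L^4$ be supported in $\Omega_j$, with $\|h\|_{4/3}=1$. By \eqref{K},
\[
\int\big(SR-m_j(R)K\big)\cdot h=\sum_{l<j}\int_{\Omega_l}R:D\varphi_h+\sum_{l\ge j}\int_{\Omega_l}R:\big(D\varphi_h-D\varphi_h(0)\big).
\]
By duality, it suffices to bound the $l$-th term by a multiple of $2^{j/2}2^{-|j-l|/2}\{R\}_l$.

Suppose that $l\le j+2$. H\"older's inequality and \eqref{So} with $q=8$ give
\[
\|D\varphi_h\|_{L^2(\Omega_l)}\ls2^{-l/4}\|D\varphi_h\|_{8/3}\ls2^{-l/4}\|h\|_{8/7}\ls2^{-(j+l)/4}.
\]
Hence $|\int_{\Omega_l}R:D\varphi_h|\ls2^{j/2}2^{3(l-j)/4}\{R\}_l$. For $j\le l\le j+2$ we use in addition $|D\varphi_h(0)|\ls2^{j/2}[K]_j\ls2^{j/2}$.

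Suppose that $l>j+2$. The pair $(\varphi_h,P_h)$ solves the force-free Stokes system in $\Omega\cap\{|y|<2^{-j-1}\}$, and $\varphi_h=0$ on $\partial\Omega$. The local Stokes estimates \cite[Sections IV.4 and IV.5]{GB} bound all derivatives of such a solution, on a smaller concentric region, by the $L^4$ norms of $\nabla\varphi_h$ and $P_h$. Rescaling to unit size and using \eqref{So}, we get, for $y\in\Omega$ with $|y|<2^{-j-3}$,
\[
|D\varphi_h(y)-D\varphi_h(0)|\ls2^{3j/2}|y|\,\big(\|\nabla\varphi_h\|_4+\|P_h\|_4\big)\ls2^{3j/2}|y| .
\]
The $l$-th term is therefore $O\big(2^{j/2}2^{j-l}\{R\}_l\big)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABGN} E. Ashkarian, A. Bhargava, N. Gismondi and M. Novack, Intermittent singular solutions of the stationary 2D Navier--Stokes equations in sharp Sobolev spaces, arXiv:2506.00841.
\bibitem{FGS} R. Farwig, G.P. Galdi and H. Sohr, Very weak solutions and large uniqueness classes of stationary Navier--Stokes equations in bounded domains of $\R^2$, \emph{J. Differential Equations} \textbf{227} (2006), 564--580.
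\bibitem{FS} R. Farwig and H. Sohr, Existence, uniqueness and regularity of stationary solutions to inhomogeneous Navier--Stokes equations in $\R^n$, \emph{Czechoslovak Math. J.} \textbf{59} (2009), 61--79.
\bibitem{F1} M. Fujii, Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane, arXiv:2304.08367.
\bibitem{F2} M. Fujii, Non-unique $L^2$ solutions to the stationary Navier--Stokes equations on the whole plane, arXiv:2608.17456.
\bibitem{GB} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{G} G.P. Galdi, On the relation between very weak and Leray--Hopf solutions to Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 5349--5359.
\bibitem{GSS} G.P. Galdi, C.G. Simader and H. Sohr, A class of solutions to stationary Stokes and Navier--Stokes equations with boundary data in $W^{-1/q,q}$, \emph{Math. Ann.} \textbf{331} (2005), 41--74.
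\bibitem{Kim} H. Kim, Existence and regularity of very weak solutions of the stationary Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} \textbf{193} (2009), 117--152.
\bibitem{LR} P.G. Lemari\'e-Rieusset, Highly singular (frequentially sparse) steady solutions for the 2D Navier--Stokes equations on the torus, \emph{J. Funct. Anal.} \textbf{288} (2025).
\bibitem{LM} P.-L. Lions and N. Masmoudi, Uniqueness of mild solutions of the Navier--Stokes system in $L^N$, \emph{Comm. Partial Differential Equations} \textbf{26} (2001), 2211--2226.
\bibitem{MP} E. Maru\v si\'c-Paloka, Solvability of the Navier--Stokes system with $L^2$ boundary data, \emph{Appl. Math. Optim.} \textbf{41} (2000), 365--375.
\bibitem{T} \emph{On uniqueness and non-uniqueness of weak solutions to the 2D Navier--Stokes equations with finite energy}, preprint, arXiv:2612.35154.
\end{thebibliography}
\end{document}
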